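\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^\N}}
\newcommand{\Cantor}{{\{0,1\}^\N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BG}{\B_\Gamma}
\newcommand{\BO}{\B_\Omega}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\OCA}{\mathrm{OCA}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
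\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The size of Borel $\gamma$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Miller's problem whether Martin's Axiom implies the existence of a
Borel $\gamma$-set of cardinality continuum. The answer is negative: under the
Open Coloring Axiom, all Borel $\gamma$-sets and all hereditary $\gamma$-sets
have cardinality at most $\aleph_1$. In the other direction, a Borel
$\gamma$-set of cardinality continuum can coexist with Martin's Axiom and an
arbitrarily large continuum. The negative answer comes from a covering theorem
for meager-additive sets, which has further structural consequences.
\end{abstract}

\maketitle

\section{Introduction}

The $\gamma$-property of Gerlits and Nagy \cite{GN} is the strongest of the
classical selective covering properties, and its Borel version is stronger
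still. A recurring question in this area is which hypotheses provide large sets
of reals with such properties. See \cite{OPiT} for a survey.

By a \emph{set of reals} we mean a subset of the Cantor space $\Cantor$.
Nothing is lost, since a subset of the real line with the $\gamma$-property is
zero-dimensional. Let $X$ be a set of reals and let $\cU$ be a countable cover
of $X$, no member of which contains $X$. Then $\cU$ is
\begin{enumerate}
\item an \emph{$\omega$-cover} if each finite subset of $X$ is contained in a
member of $\cU$;
\item a \emph{$\gamma$-cover} if it is infinite and each point of $X$ lies in
all but finitely many members of $\cU$.
\end{enumerate}
We write $\Omega$ and $\Gamma$ for the families of open $\omega$-covers and
$\gamma$-covers, and $\B$, $\BO$, $\BG$ for the families of countable Borel
covers, $\omega$-covers and $\gamma$-covers. The property
$\sone(\mathscr A,\mathscr B)$ says that from any sequence of members of
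$\mathscr A$ one can select one set from each, so that the selected sets form a
member of $\mathscr B$. Sets satisfying $\sone(\Omega,\Gamma)$ are
\emph{$\gamma$-sets}, and those satisfying $\sone(\BO,\BG)$ are
\emph{Borel $\gamma$-sets}. A \emph{hereditary $\gamma$-set} is one all of whose
subsets are $\gamma$-sets.

We use the following known facts. For the cardinals $\fp,\fb,\fd,\fc$ see
\cite{Blass}.
\begin{enumerate}
\item[(F1)] $X$ has the Hurewicz property if, and only if, for each $G_\delta$
set $G\supseteq X$ there is a $\sigma$-compact set $F$ with $X\sbst F\sbst G$
\cite[Theorem 5.7]{coc2}.
\item[(F2)] $\gamma$-sets are Hurewicz and have strong measure zero \cite{GN}.
\item[(F3)] $X$ is a Borel $\gamma$-set if, and only if, each member of $\BO$
has a subcover in $\BG$. Sets of cardinality less than $\fp$ are Borel
$\gamma$-sets, and Borel $\gamma$-sets satisfy $\sone(\BG,\BG)$ and
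$\sone(\B,\B)$ \cite{CBC}.
\item[(F4)] $\sone(\B,\B)$ implies strong measure zero. $\sone(\BG,\BG)$ holds
if, and only if, all Borel images in $\NN$ are bounded \cite{CBC}. In this case
all subsets of $X$ are Hurewicz.
\end{enumerate}

Galvin and Miller \cite{GM} obtained a $\gamma$-set of cardinality $\fc$ from
Martin's Axiom ($\MA$). Orenshtein and Tsaban \cite{OT} obtained one of
cardinality $\fp$ from $\fp=\fb$. For the stronger properties, the known
constructions of sets of cardinality $\fc$ use $\fc=\aleph_1$. Todor\v{c}evi\'c
built a hereditary $\gamma$-set from $\diamondsuit$ (see \cite{GM}), and the
Continuum Hypothesis yields an uncountable Borel $\gamma$-set
\cite{Brendle, MillerNH}. This led Miller to the following problem (see
\cite{SPM16, OPiT}), which to our knowledge has remained open.

\begin{prob}[Miller]\label{miller}
Does $\MA$ imply that there is a set of reals of cardinality $\fc$ satisfying
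$\sone(\BO,\BG)$?
\end{prob}

We show that it does not. Under $\MA$ and the Open Coloring Axiom, the Borel
$\gamma$-sets are exactly the sets of cardinality less than $\fc$
(Theorem \ref{main}). We also show that $\MA$ is consistent with a Borel
$\gamma$-set of cardinality $\fc$, for arbitrarily large $\fc$
(Theorem \ref{positive}). Thus the existence of such a set is independent of
$\MA+\fc=\aleph_2$.

One step resembles an argument in Section 5 of the paper of Mildenberger, Shelah and
Tsaban on $\tau$-covers \cite{MST}. They produce $\aleph_1$ slaloms that no
single function diagonalizes. The point of their construction is a notion of
largeness, tested on finite levels, which survives the removal of one function,
and hence of a narrow slalom. Our step is similar, with compact sets in place of
slaloms, removing one basic open set at a time (Lemma \ref{survive}). Their
transfinite induction relies on a cardinal characteristic being $\aleph_1$,
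which is false in our setting. We use the Open Coloring Axiom.
Decreasing chains of slaloms return in Section \ref{sec:MA}, where we force a
long chain that remains diagonalizable at every proper initial stage.

\section{Narrow sets}

For a finite binary word $s$, let $[s]=\{x\in\Cantor: s\sbst x\}$. Recall that
$X$ has \emph{strong measure zero} if for each $f\in\NN$ there are words $s_j$
with $|s_j|=f(j)$ and $X\sbst\bigcup_j[s_j]$.

\begin{defn}
Let $f\in\NN$.
\begin{enumerate}
\item A compact set $C\sbst\Cantor$ is \emph{$f$-small} if for each $m$ there
are a finite set $A\sbst\N\sm m$ and words $s_j$, $j\in A$, such that
$|s_j|\ge f(j)$ and $C\sbst\bigcup_{j\in A}[s_j]$.
\item A set of reals is \emph{narrow} if, for each $f\in\NN$, it is covered by
countably many $f$-small compact sets.
\end{enumerate}
\end{defn}

Closed subsets and finite unions of $f$-small sets are $f$-small. If $g\le^* f$,
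then each $f$-small set is $g$-small.

\begin{lem}\label{narrow}
Each Hurewicz set of strong measure zero is narrow.
\end{lem}
\begin{proof}
Let $X$ be such a set, and let $f\in\NN$. Partition $\N$ into infinitely many
infinite sets, and apply strong measure zero along each of them. This gives
words $s_j$ with $|s_j|=f(j)$ such that
$$X\sbst G:=\bigcap_m\bigcup_{j\ge m}[s_j].$$
Each compact subset of $G$ is $f$-small. Apply (F1).
\end{proof}

\begin{rem}\label{additive}
All meager-additive sets are narrow. Indeed, by Zindulka's characterization
\cite{Zindulka}, if $X$ is meager-additive and $f\in\NN$, then there are words
$s_j$ with $|s_j|\ge f(j)$ and a partition of $\N$ into finite sets $A_k$, such
that each $x\in X$ lies in $\bigcup_{j\in A_k}[s_j]$ for all but finitely many
$k$. The sets $\bigcap_{k\ge n}\bigcup_{j\in A_k}[s_j]$ are $f$-small and
cover $X$.
\end{rem}

A quasiordered set $I$ is \emph{$\sigma$-directed} if each of its countable
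subsets has an upper bound. In this case, whenever a cofinal subset of $I$ is a
union of countably many sets, one of these sets is cofinal.

\begin{lem}\label{survive}
Let $I$ be $\sigma$-directed, and let $C^i\sbst\Cantor$, $i\in I$, be compact.
Assume that for each $x\in\Cantor$ there is $i_0$ such that $x\notin C^i$ for
all $i\ge i_0$. Then for each cofinal $J\sbst I$ there is $g\in\NN$ such that
each $g$-small set is disjoint from $C^i$ for some $i\in J$.
\end{lem}
\begin{proof}
For $K\sbst I$ and a word $s$, put
$$K/s=\{i\in K: C^i\cap[s]=\emptyset\}.$$
Let $K$ be cofinal, and let $x\in\Cantor$. The set $\{i\in K: x\notin C^i\}$ is
cofinal, and it is the union of the sets $K/(x\rest n)$, $n\in\N$. Hence one of
these is cofinal. By the compactness of $\Cantor$, there is a number $n(K)$ such
that $K/s$ is cofinal for all words $s$ with $|s|\ge n(K)$.

Define finite families $\cJ_j$ of cofinal sets, and numbers $g(j)$, by
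$\cJ_0=\{J\}$ and
$$g(j)=\max\{n(K):K\in\cJ_j\},\qquad
\cJ_{j+1}=\{K/s: K\in\cJ_j,\ |s|=g(j)\}.$$
Let $C$ be $g$-small. After shortening words and adding arbitrary ones, we have
$C\sbst[s_0]\cup\dots\cup[s_l]$ with $|s_j|=g(j)$ for all $j\le l$. The set
$J/s_0/\cdots/s_l$ belongs to $\cJ_{l+1}$, so it is nonempty. For each of its
elements $i$, $C^i\cap C=\emptyset$.
\end{proof}

\section{$\sone(\BO,\BG)$ and the Open Coloring Axiom}

The \emph{Open Coloring Axiom} ($\OCA$) of Todor\v{c}evi\'c \cite{Tod} is the
following statement. If $Z$ is a separable metrizable space and $R\sbst Z^2$ is
open, symmetric and irreflexive, then either
\begin{enumerate}
\item there is an uncountable subset of $Z$ whose distinct elements are pairwise
$R$-related, or
\item $Z$ is a union of countably many sets, none of which contains two
$R$-related elements.
\end{enumerate}
$\OCA$ implies $\fb=\aleph_2$, so $\MA+\OCA$ implies $\fp=\fc=\aleph_2$. The
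theory $\mathrm{ZFC}+\MA+\OCA$ is consistent relative to ZFC \cite{Tod}.

\begin{thm}\label{main}
Assume $\MA+\OCA$. For a set of reals $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is a Borel $\gamma$-set;
\item $X$ is a hereditary $\gamma$-set;
\item $X$ satisfies $\sone(\BG,\BG)$ and $\sone(\B,\B)$;
\item $X$ has strong measure zero, and all its subsets are Hurewicz; and
\item $|X|\le\aleph_1$.
\end{enumerate}
Each of (1)--(4) implies (5) under $\OCA$ alone.
\end{thm}

In particular, the answer to Problem \ref{miller} is negative. We derive
Theorem \ref{main} from the following covering theorem. Its conclusion is a form
of the weak $G_\delta$-concentration that Repov\v{s} and Zdomskyy found in the
Laver and Miller models \cite{RZ, Zd}.

\begin{thm}\label{cover}
Assume $\OCA$, and let $X$ be narrow. Suppose that to each countable
$D\sbst\Cantor$ we assign a $G_\delta$ set $G(D)\supseteq D$. Then $X$ is
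covered by at most $\aleph_1$ of the sets $G(D)$.
\end{thm}
\begin{proof}
Let $I$ be the set of pairs $(f,D)$ with $f\in\NN$ and $D\sbst\Cantor$
countable. Put $(f,D)\le(f',D')$ if $f\le^* f'$ and $D\sbst D'$. Then $I$ is
$\sigma$-directed.

Let $i=(f_i,D_i)\in I$. Cover $X$ by an increasing sequence of $f_i$-small
compact sets $T_n$, and write $\Cantor\sm G(D_i)$ as an increasing union of
compact sets $H_n$. Put $C^i_n=T_n\cap H_n$. Then:
\begin{enumerate}
\item[(a)] $C^i_n\sbst C^i_{n+1}$ for all $n$;
\item[(b)] each $C^i_n$ is $f_i$-small and disjoint from $D_i$;
\item[(c)] $X\sm G(D_i)\sbst\bigcup_n C^i_n$.
\end{enumerate}

Let $\mathcal K$ be the space of compact subsets of $\Cantor$ with the Vietoris
topology, the empty set being an isolated point. Disjointness is an open
relation on $\mathcal K$. Write $\bar C^i=\langle C^i_n:n\in\N\rangle$, and let
$$Z=\Cantor\times\{\bar C^i:i\in I\}\sbst\Cantor\times\mathcal K^\N.$$
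For distinct $a,b\in\Cantor$, let $\Delta(a,b)=\min\{n:a(n)\ne b(n)\}$. Define a
relation $R$ on $Z$ by
$$(a,\bar C)\mathrel{R}(b,\bar C')\iff a\ne b\text{ and }
C_{\Delta(a,b)}\cap C'_{\Delta(a,b)}=\emptyset.$$
This relation is open, symmetric and irreflexive. (The auxiliary coordinate is
Moore's device \cite{Moore} for deriving from $\OCA$ its version for sequences
of colorings.) By $\OCA$, one of the following cases holds.

\textbf{Case 1.} $Z=\bigcup_k E_k$, and no $E_k$ contains two $R$-related
elements.

By the Baire category theorem, for each $i\in I$ there are a number $k$ and a
word $s$ such that $\{a:(a,\bar C^i)\in E_k\}$ is dense in $[s]$. There are
countably many pairs $(k,s)$, so one pair works for all $i$ in a cofinal set
$J\sbst I$. Let $n=|s|$.

Let $i,i'\in J$, not necessarily distinct. Choose $a\in[s^\frown0]$ and
$b\in[s^\frown1]$ with $(a,\bar C^i),(b,\bar C^{i'})\in E_k$. Then
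$\Delta(a,b)=n$, and the two pairs are not $R$-related. Thus,
$$C^i_n\cap C^{i'}_n\ne\emptyset\quad\text{for all }i,i'\in J.$$
By (b), Lemma \ref{survive} applies to the sets $C^i_n$, $i\in I$. Let $g$ be
the function it provides for $J$. As $J$ is cofinal, there is $i\in J$ with
$g\le^* f_i$. Then $C^i_n$ is $g$-small, and so it is disjoint from $C^{i'}_n$
for some $i'\in J$. Therefore this case cannot occur.

\textbf{Case 2.} There are pairwise $R$-related elements
$(a_\xi,\bar C^{i_\xi})$, $\xi<\aleph_1$.

We claim that $X\sbst\bigcup_{\xi<\aleph_1}G(D_{i_\xi})$. Assume that $x\in X$
is not in this union. By (c), there is $n$ such that $x\in C^{i_\xi}_n$ for
uncountably many $\xi$. Two of these, $\xi$ and $\eta$, satisfy
$a_\xi\rest n=a_\eta\rest n$. Let $m=\Delta(a_\xi,a_\eta)$. Then $m\ge n$, so by
(a), $x\in C^{i_\xi}_m\cap C^{i_\eta}_m$. This contradicts the definition
of $R$.
\end{proof}

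Recall that $X$ is a \emph{$\lambda'$-set} if for each countable
$D\sbst\Cantor$ there is a $G_\delta$ set $G\supseteq D$ with $G\cap X\sbst D$.

\begin{cor}\label{lambda}
Assume $\OCA$. Each narrow $\lambda'$-set, and in particular each
meager-additive $\lambda'$-set, has cardinality at most $\aleph_1$.
\end{cor}
\begin{proof}
In Theorem \ref{cover}, choose each $G(D)$ so that $G(D)\cap X$ is countable.
For the second assertion use Remark \ref{additive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(1)\Rightarrow(3)\Rightarrow(4)$ and $(2)\Rightarrow(4)$ hold
in ZFC, by (F2)--(F4). Since $\fp=\aleph_2$, (5) implies (1) and (2) by (F3).

$(4)\Rightarrow(5)$ By Lemma \ref{narrow}, $X$ is narrow. Let $D\sbst\Cantor$ be
countable. The Hurewicz set $X\sm D$ is contained in the $G_\delta$ set
$\Cantor\sm D$. By (F1), it is contained in a $\sigma$-compact set $F$ disjoint
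from $D$. Then $G=\Cantor\sm F$ is a $G_\delta$ set with $D\sbst G$ and
$G\cap X\sbst D$. Thus $X$ is a $\lambda'$-set, and Corollary \ref{lambda}
applies.
\end{proof}

The $\gamma$-sets of \cite{GM, OT} are concentrated on a countable set. The
covering theorem shows that some such concentration cannot be avoided.

\begin{cor}
Assume $\OCA$ and $\fc=\aleph_2$. For each narrow set $X$ of cardinality
$\aleph_2$, there are a countable set $D\sbst\Cantor$ and a set $Y\sbst X$ of
cardinality $\aleph_2$, such that $|Y\sm U|\le\aleph_1$ for all open
$U\supseteq D$.
\end{cor}
\begin{proof}
By Theorem \ref{cover}, there is a countable set $D=\{d_n:n\in\N\}$ such that
each $G_\delta$ set containing $D$ contains $\aleph_2$ points of $X$. For
$h\in\NN$, let $U_h=\bigcup_n[d_n\rest h(n)]$. Each open set containing $D$
contains some $U_h$.

As $\fb=\fd=\aleph_2$, there is a $\le^*$-increasing dominating sequence
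$h_\xi$, $\xi<\aleph_2$. The set $G_\xi=\bigcap\{U_h:h=^*h_\xi\}$ is a
$G_\delta$ set containing $D$, and $G_\xi\sbst U_h$ whenever $h\le^* h_\xi$.
Choose distinct points $x_\xi\in X\cap G_\xi$, and let
$Y=\{x_\xi:\xi<\aleph_2\}$.
\end{proof}

The next deduction follows the pattern of \cite{RZ}. For two $\gamma$-sets and
under the Proper Forcing Axiom, its conclusion follows from a theorem of Barman
and Dow on products of Fr\'echet spaces \cite{BD}.

\begin{cor}
Assume $\OCA$. If $X$ and $Y$ are Hurewicz sets of reals and $X$ has strong
measure zero, then $X\times Y$ is Menger.
\end{cor}
\begin{proof}
For each $n$, let $U^n_m$, $m\in\N$, be an increasing sequence of open subsets
of $\Cantor\times\Cantor$ covering $X\times Y$. For $f\in\NN$, let $H_f$ be the
$G_\delta$ set of points lying in $U^n_{f(n)}$ for infinitely many $n$. It
suffices to find $f$ with $X\times Y\sbst H_f$.

Let $D\sbst\Cantor$ be countable. The set $(D\cap X)\times Y$ is Hurewicz, so it
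is contained in $H_{f_D}$ for some $f_D$. The set $(\Cantor\times Y)\sm H_{f_D}$
is $F_\sigma$ in the Hurewicz space $\Cantor\times Y$. Hence its projection to
the first coordinate is Hurewicz. This projection misses $D\cap X$, so by (F1)
it lies in a $\sigma$-compact set $F_1$ missing $D\cap X$. Similarly, $X$ lies
in a $\sigma$-compact set $F_2$ missing $D\sm X$. Put
$G(D)=\Cantor\sm(F_1\cap F_2)$. Then $D\sbst G(D)$ and
$(X\cap G(D))\times Y\sbst H_{f_D}$.

By Lemma \ref{narrow} and Theorem \ref{cover}, at most $\aleph_1$ of the sets
$G(D)$ cover $X$. As $\fb>\aleph_1$, some $f$ dominates the corresponding
functions $f_D$. Then $X\times Y\sbst H_f$.
\end{proof}

\section{$\sone(\BO,\BG)$ and Martin's Axiom}\label{sec:MA}

We now show that $\OCA$ cannot be replaced by $\fc>\aleph_1$ in
Theorem \ref{main}.

\begin{thm}\label{positive}
Let $\kappa$ be an uncountable regular cardinal with $\kappa^{<\kappa}=\kappa$.
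There is a ccc forcing extension in which $\MA$ holds, $\fc=\kappa$, and there
is a Borel $\gamma$-set of cardinality $\fc$.
\end{thm}

Theorem \ref{positive} follows from Lemmas \ref{ccc} and \ref{isgamma} below.

\begin{defn}
A \emph{$2$-sequence} is a sequence $\sigma$ of nonempty subsets of $\{0,1\}$.
(In the terminology of \cite{MST}, it is an $f$-sequence with nonempty values,
for the constant function $f=2$.) For $2$-sequences $\sigma$ and $\tau$:
\begin{enumerate}
\item $\tau\le_n\sigma$ means that $\tau(k)\sbst\sigma(k)$ for all $k\ge n$;
\item $\tau\le^*\sigma$ means that $\tau\le_n\sigma$ for some $n$;
\item $C_n(\sigma)=\{x\in\Cantor:(\forall k\ge n)\ x(k)\in\sigma(k)\}$.
\end{enumerate}
\end{defn}

We define a finite support iteration
$\langle\bbP_\alpha,\dot\bbQ_\alpha:\alpha<\kappa\rangle$, and write $V_\alpha$
for the extension by $\bbP_\alpha$. At odd stages we force with ccc posets of
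cardinality less than $\kappa$, given by the usual bookkeeping for $\MA$. At the
even stages $\alpha$, which include the limit stages, we add a
$\le^*$-decreasing chain of $2$-sequences $\sigma_\alpha$. Each of them will
take the value $\{0,1\}$ infinitely often.

Let $\bbQ_0$ be trivial, and let $\sigma_0$ be constantly $\{0,1\}$. For even
$\alpha>0$, the conditions of $\bbQ_\alpha$ are the pairs $(s,\beta)$, where $s$
is a finite sequence of nonempty subsets of $\{0,1\}$ and $\beta<\alpha$ is
even. The condition $(s',\beta')$ extends $(s,\beta)$ if:
\begin{enumerate}
\item $s\sbst s'$ and $\beta\le\beta'$;
\item $s'(k)\sbst\sigma_\beta(k)$ for $|s|\le k<|s'|$; and
\item $\sigma_{\beta'}\le_{|s'|}\sigma_\beta$.
\end{enumerate}
We call $s$ the \emph{stem} of $(s,\beta)$, and let $\sigma_\alpha$ be the union
of the stems in the generic filter. Thus $(s,\beta)$ forces that
$\sigma_\alpha\le_{|s|}\sigma_\beta$.

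By copying a long enough part of $\sigma_\beta$ into the stem, we can extend
$(s,\beta)$ to a condition whose second coordinate is any given even ordinal in
$[\beta,\alpha)$. Hence $\sigma_\alpha\le^*\sigma_\beta$ for all even
$\beta<\alpha$. By genericity, $\sigma_\alpha(k)=\{0,1\}$ for infinitely
many $k$.

The following argument is of the kind used for generic chains by Laver
\cite{Laver} and by Baumgartner, Frankiewicz and Zbierski \cite{BFZ}.

\begin{lem}\label{ccc}
$\bbP_\kappa$ is ccc, and it forces $\MA$ and $\fc=\kappa$.
\end{lem}
\begin{proof}
All iterands have cardinality less than $\kappa$, so the second assertion
follows from the first in the standard way. For the first, it suffices to show
that $\bbP_\alpha*\dot\bbQ_\alpha$ is ccc whenever $\alpha>0$ is even and
$\bbP_\alpha$ is ccc.

Let conditions $(p_i,(s_i,\beta_i))$, $i<\aleph_1$, be given. We may assume that
each $p_i$ decides $s_i$ and $\beta_i$, and that $s_i=s$ for all $i$. Suppose
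that there is an even $\gamma<\alpha$ with $\beta_i\le\gamma$ for uncountably
many $i$. Extend these conditions so that their last coordinate is $\gamma$ and
their stems are decided. Uncountably many of them have the same stem, and two of
those are compatible because $\bbP_\alpha$ is ccc.

We may therefore assume that the ordinals $\beta_i$ increase to $\alpha$. For
limit $i<\aleph_1$, let $\delta_i=\sup_{j<i}\beta_j$. These ordinals are cofinal
in $\alpha$, and $\delta_i\le\beta_i$.

Fix a limit $i$. We strengthen $p_i$ in finitely many steps, going down from
$\zeta_0=\beta_i$. Suppose that an even ordinal $\zeta_l\ge\delta_i$ has been
reached. Strengthen $p_i\rest(\zeta_l+1)$ so that $p_i\rest\zeta_l$ decides
$$p_i(\zeta_l)=(u_l,\zeta_{l+1}),$$
where $|u_l|\ge|u_{l-1}|$ if $l>0$. If $\zeta_{l+1}<\delta_i$, strengthen it
further, so that $\zeta_{l+1}=\beta_j$ for some $j<i$ and the stem is again
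decided, and stop. Each step leaves the higher coordinates unchanged. We obtain
$$\beta_i=\zeta_0>\dots>\zeta_{r-1}\ge\delta_i>\zeta_r.$$
Let $m_i=|u_{r-1}|$. For $l=r-2,\dots,0$ in turn, extend $u_l$ to length $m_i$
by copying the missing entries from $u_{l+1}$. This strengthens the condition,
since $u_{l+1}$ is forced to be an initial segment of $\sigma_{\zeta_{l+1}}$.
Write $t_i$ for the resulting $u_0$, and put $\eta_i=\zeta_{r-1}$ and
$\rho_i=\zeta_r$. Then $p_i(\eta_i)=(u_{r-1},\rho_i)$ has a stem of length
$m_i$, and $p_i$ forces
\begin{equation}\label{eq}
\sigma_{\beta_i}\rest m_i=t_i\quad\text{and}\quad
\sigma_{\beta_i}\le_{m_i}\sigma_{\eta_i}\le_{m_i}\sigma_{\rho_i}.
\end{equation}

By Fodor's Lemma, there are a stationary set $S\sbst\aleph_1$, ordinals
$\rho,\delta<\alpha$, a number $m$ and a sequence $t$ such that, for all
$i\in S$,
$$\rho_i=\rho,\quad m_i=m,\quad t_i=t,\quad
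\supp(p_i)\cap\delta_i\sbst\delta\le\delta_i.$$
Passing to an uncountable subset of $S$, we may assume that
$\supp(p_i)\sbst\delta_j$ for all $i<j$ in $S$. Choose $i<j$ in $S$ such that
$p_i\rest\delta$ and $p_j\rest\delta$ are compatible. Above $\delta$, the
supports of $p_i$ and $p_j$ are disjoint. Hence they have a common extension $p$
which agrees with $p_j$ on $[\delta_j,\alpha)$.

Write $p(\eta_j)=(u,\rho)$, where $|u|=m$. We have $\rho<\beta_i<\eta_j$. The
condition $p\rest\eta_j$ extends $p_i$, so by \eqref{eq} it forces
$\sigma_{\beta_i}\le_m\sigma_\rho$. We can therefore strengthen $p$ by replacing
$(u,\rho)$ with $(u,\beta_i)$. The new condition forces
$$\sigma_{\beta_j}\le_m\sigma_{\eta_j}\le_m\sigma_{\beta_i}
\quad\text{and}\quad\sigma_{\beta_j}\rest m=t=\sigma_{\beta_i}\rest m.$$
Thus it forces $\sigma_{\beta_j}\le_0\sigma_{\beta_i}$, and so it forces that
$(s,\beta_j)$ extends $(s,\beta_i)$. The $i$th and $j$th conditions are
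compatible.
\end{proof}

As in \cite{Brendle, MillerNH}, we use Cohen genericity to replace Borel sets by
open sets.

\begin{lem}\label{open}
Let $\alpha=\gamma+2$ be even, let $B\sbst\Cantor$ be a Borel set coded in
$V_\alpha$, and let $n\in\N$. There is an open set $O$ coded in $V_\alpha$ such
that
$$B\cap C_n(\sigma_\alpha)=O\cap C_n(\sigma_\alpha)$$
holds in $V_\beta$ whenever $\alpha<\beta\le\kappa$.
\end{lem}
\begin{proof}
The sets $C_n(\sigma_\alpha)$ increase with $n$, so we may assume that
$\sigma_\alpha\le_n\sigma_\gamma$. Then
$C_n(\sigma_\alpha)\sbst C_n(\sigma_\gamma)$. In $V_\alpha$, choose an open set
$O$ and closed, relatively nowhere dense subsets $N_j$ of $C_n(\sigma_\gamma)$
such that
$$(B\mathbin{\triangle}O)\cap C_n(\sigma_\gamma)\sbst\bigcup_jN_j.$$
This inclusion is absolute. It remains to show that $C_n(\sigma_\alpha)$ misses
each $N_j$.

The conditions $(s,\gamma)$ with $|s|\ge n$ are dense in $\bbQ_\alpha$. Fix one,
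and fix $j$. Treating the binary words $v$ of length $|s|$ one after another, we
find a word $w$ such that $w(k)\in\sigma_\gamma(|s|+k)$ for all $k<|w|$, and
$[v^\frown w]\cap N_j=\emptyset$ for all these $v$. Extend $s$ by the singletons
$\{w(k)\}$, $k<|w|$. If the resulting condition is in the generic filter, then
each element of $C_n(\sigma_\alpha)$, in any further extension, lies in one of
the sets $[v^\frown w]$. Hence it is not in $N_j$.
\end{proof}

For even $\alpha$, define $c_\alpha\in\Cantor$ by
$c_\alpha(k)=\min\sigma_\alpha(k)$. In $V_\kappa$, let
$$X=\{x\in\Cantor: x=^*c_\alpha\text{ for some even }\alpha<\kappa\}.$$
The density argument in the next proof is a generic form of the Galvin--Miller
lemma \cite{GM}.

\begin{lem}\label{isgamma}
In $V_\kappa$, $X$ is a Borel $\gamma$-set of cardinality $\kappa$.
\end{lem}
\begin{proof}
Let $\beta<\alpha$ be even. By genericity, there are infinitely many $k$ with
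$\sigma_\beta(k)=\{0,1\}$ and $\sigma_\alpha(k)=\{1\}$. Thus
$c_\alpha\ne c_\beta$, and so $|X|=\kappa$.

Let $\{U_k:k\in\N\}$ be a bijectively enumerated Borel $\omega$-cover of $X$.
Each finite subset of $X$ is contained in infinitely many $U_k$. Choose an even
$\alpha=\gamma+2$ such that the sequence of codes of the sets $U_k$ is in
$V_\alpha$. Let
$$Y=\{x: x=^*c_\beta\text{ for some even }\beta\le\alpha\},
\qquad\tau=\sigma_{\alpha+2}.$$
Then $Y\in V_{\alpha+2}$ and $|Y|<\kappa$. Each point of $X\sm Y$ lies in
$C_m(\tau)$ for some $m$.

We claim that for each finite $F\sbst Y$ and all $m,j\in\N$, there is $k\ge j$
with $F\cup C_m(\tau)\sbst U_k$. Work in $V_{\alpha+2}$, and take a condition
$(s,\alpha)\in\bbQ_{\alpha+2}$ with $l:=|s|\ge m$. Such conditions are dense.
Let $E$ be the finite set of points that agree with $c_\alpha$ on $[l,\infty)$.
Then $E\sbst Y\cap C_l(\sigma_\alpha)$. Choose $k\ge j$ with $F\cup E\sbst U_k$.
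By Lemma \ref{open}, there is an open set $O$ which has the same trace as $U_k$
on $C_l(\sigma_\alpha)$, in this and all later models. As $E\sbst O$, there is
$l'>l$ such that $[e\rest l']\sbst O$ for all $e\in E$.

Extend $s$ by the singletons $\{c_\alpha(n)\}$, $l\le n<l'$. Suppose that the
resulting condition is in the generic filter, and let $x\in C_l(\tau)$. Then
$x\in C_l(\sigma_\alpha)$, and $x\rest l'=e\rest l'$ for some $e\in E$. Hence
$x\in O$, and so $x\in U_k$. Since $C_m(\tau)\sbst C_l(\tau)$, the claim
follows by genericity.

By the claim, any finitely many of the sets
$$\{k:y\in U_k\}\quad(y\in Y),\qquad\{k:C_m(\tau)\sbst U_k\}\quad(m\in\N)$$
have infinite intersection. There are fewer than $\kappa=\fp$ of these sets, so
they have an infinite pseudo-intersection $A$. Then $\{U_k:k\in A\}$ is a
$\gamma$-cover of $X$. Apply (F3).
\end{proof}

\begin{cor}
The existence of a Borel $\gamma$-set of cardinality $\fc$ is independent of
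$\mathrm{ZFC}+\MA+\fc=\aleph_2$.\hfill\qed
\end{cor}

\section{Sets of cardinality continuum}

Table \ref{tab} records, for each property, whether some set of reals of
cardinality $\fc$ has it. The first three rows were known. They follow from
$\MA$, by means of $\fc$-Sierpi\'nski sets, $\fc$-Luzin sets (see \cite{CBC}),
and the Galvin--Miller set. The framed entries come from Theorems \ref{main} and
\ref{positive}. In particular, under $\MA+\OCA$ each of the first two
properties has examples of cardinality $\fc$, while their conjunction has none.

\begin{table}[!ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|}
\hline
 & $\MA+\OCA$ & Theorem \ref{positive}, $\kappa>\aleph_1$\\
\hline\hline
$\sone(\BG,\BG)$ & yes & yes\\
$\sone(\B,\B)$ & yes & yes\\
$\sone(\Omega,\Gamma)$ & yes & yes\\
$\sone(\BG,\BG)$ and $\sone(\B,\B)$ & \fbox{no} & \fbox{yes}\\
$\sone(\BO,\BG)$ & \fbox{no} & \fbox{yes}\\
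hereditarily $\sone(\Omega,\Gamma)$ & \fbox{no} & \textbf{?}\\
\hline
\end{tabular}
\medskip
\caption{Existence of sets of cardinality $\fc$}\label{tab}
\end{table}

Our methods leave two questions open.

\begin{prob}
Is $\MA+\fc>\aleph_1$ consistent with the existence of a hereditary $\gamma$-set
of cardinality $\fc$?
\end{prob}

\begin{prob}
Is $\MA+\fc>\aleph_2$ consistent with all Borel $\gamma$-sets having cardinality
less than $\fc$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BD} D. Barman and A. Dow, \emph{Proper forcing axiom and selective
separability}, Topology Appl. \textbf{159} (2012), 806--813.

\bibitem{BFZ} J. Baumgartner, R. Frankiewicz, and P. Zbierski, \emph{Embedding
of Boolean algebras in $P(\omega)/\mathrm{fin}$}, Fund. Math. \textbf{136}
(1990), 187--192.

\bibitem{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the
continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

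\bibitem{Brendle} J. Brendle, \emph{Generic constructions of small sets of
reals}, Topology Appl. \textbf{71} (1996), 125--147.

\bibitem{GM} F. Galvin and A. W. Miller, \emph{$\gamma$-sets and other singular
sets of real numbers}, Topology Appl. \textbf{17} (1984), 145--155.

\bibitem{GN} J. Gerlits and Zs. Nagy, \emph{Some properties of $C(X)$, I},
Topology Appl. \textbf{14} (1982), 151--161.

\bibitem{coc2} W. Just, A. W. Miller, M. Scheepers, and P. J. Szeptycki,
\emph{The combinatorics of open covers II}, Topology Appl. \textbf{73} (1996),
241--266.

\bibitem{Laver} R. Laver, \emph{Linear orders in $(\omega)^\omega$ under
eventual dominance}, in: Logic Colloquium '78, North-Holland, 1979, 299--302.

\bibitem{MST} H. Mildenberger, S. Shelah, and B. Tsaban, \emph{The combinatorics
of $\tau$-covers}, Topology Appl. \textbf{154} (2007), 263--276.

\bibitem{MillerNH} A. W. Miller, \emph{A nonhereditary Borel-cover
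$\gamma$-set}, Real Anal. Exchange \textbf{29} (2003/04), 601--606.

\bibitem{Moore} J. T. Moore, \emph{Some remarks on the Open Coloring Axiom},
Ann. Pure Appl. Logic \textbf{172} (2021), 102912.

\bibitem{OT} T. Orenshtein and B. Tsaban, \emph{Linear $\sigma$-additivity and
some applications}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3621--3637.

\bibitem{RZ} D. Repov\v{s} and L. Zdomskyy, \emph{Products of Hurewicz spaces in
the Laver model}, Bull. Symb. Log. \textbf{23} (2017), 324--335.

\bibitem{CBC} M. Scheepers and B. Tsaban, \emph{The combinatorics of Borel
covers}, Topology Appl. \textbf{121} (2002), 357--382.

\bibitem{Tod} S. Todor\v{c}evi\'c, \emph{Partition Problems in Topology},
Contemp. Math. \textbf{84}, Amer. Math. Soc., 1989.

\bibitem{SPM16} B. Tsaban (ed.), \emph{SPM Bulletin} \textbf{16} (2006), Problem
of the Issue.

\bibitem{OPiT} B. Tsaban, \emph{Selection principles and special sets of reals},
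in: Open Problems in Topology II, Elsevier, 2007, 91--108; arXiv:math/0609601.

\bibitem{Zd} L. Zdomskyy, \emph{Products of Menger spaces in the Miller model},
Adv. Math. \textbf{335} (2018), 170--179.

\bibitem{Zindulka} O. Zindulka, \emph{Strong measure zero and meager-additive
sets through the prism of fractal measures}, Comment. Math. Univ. Carolin.
\textbf{60} (2019), 131--155.

\end{thebibliography}

\end{document}
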